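\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Prospects for $\gamma$ from $B_{d,s}\rightarrow h^+h^-$ decays
with minimal U-spin input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The determination of $\gamma$ from $B_d\to\pi^+\pi^-$ and $B_s\to K^+K^-$ is
limited by U-spin breaking, which acts on two quark lines. It is shown that the
six $B_{d,s}\to h^+h^-$ channels measure the first-order breaking on one of the
lines, up to a two-fold ambiguity and without neglecting annihilation
amplitudes. One real breaking parameter is left, and it is proved that no
analysis based on U-spin alone can remove it or reduce its coefficient. For a
20\% breaking shared equally between the lines, the first-order bias on
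$\gamma$ falls from $6.2^\circ$ to $2.6^\circ$. An analytic estimate of the
sensitivity of LHCb Upgrade II and a bound from existing data are presented.
\end{abstract}

\section{Introduction}

Charmless two-body $B$ decays give access to the angle $\gamma$ through loop
amplitudes, which new physics could modify. In the method of Fleischer
\cite{Fleischer}, the penguin-to-tree ratios of $B_d\to\pi^+\pi^-$ and
$B_s\to K^+K^-$ are equated by U-spin symmetry. The LHCb study of Vagnoni
\cite{Vagnoni} anticipated errors of 0.054 and 0.043 on the CP asymmetries of
these channels after one year, and hence a few degrees on $\gamma$ if U-spin
breaking is negligible.

That experimental precision has been surpassed \cite{LHCb20}, and the symmetry
breaking is now the obstacle. Following Ref.~\cite{Ciuchini}, LHCb found
$\gamma=(63.5^{+7.2}_{-6.7})^\circ$ \cite{LHCb14}. From the CP asymmetries
alone, Fleischer, Jaarsma and Vos obtained $(65^{+11}_{-7})^\circ$ for 20\%
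breaking \cite{FJV22}. They expect errors of $^{+8}_{-6}$ degrees to persist at
the LHCb upgrade \cite{FJV16}. In QCD factorization the breaking can reach 30\%
\cite{Beneke}.

Replacing $B_s\to K^+K^-$ by $B_d\to K^+\pi^-$ \cite{SW,Charles,GR} avoids the
strange spectator quark. The price is the neglect of exchange and penguin
annihilation, both called annihilation below. The two $b\to s$ channels differ
only by these two effects, and their direct asymmetries differ by a factor of
two ($2.9\sigma$) \cite{FJV22}. Annihilation can be probed with
$B_s\to\pi^+\pi^-$ and $B_d\to K^+K^-$ \cite{BFRS,FJV16}. It is included in
fits that assume exact U-spin \cite{Soni} or factorizable breaking
\cite{global}.

The method presented here neglects neither effect and needs no model for them.
Its first-order error is the smallest that U-spin symmetry allows. The
construction is given in section 2. Its optimality and sensitivity are
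discussed in section 3. All numbers are evaluated analytically, without
simulation.

\section{Amplitude reconstruction}

The channels are listed in Tab.~\ref{channels}. For $\bar b\to\bar q$
transitions the Standard Model amplitudes are, up to relative CKM corrections
of order $|V_{us}|^4$,
\[
A=Te^{i\gamma}-P\quad(q=d),\qquad
A=\sqrt{\epsilon}\,\bigl(Te^{i\gamma}+P/\epsilon\bigr)\quad(q=s),
\]
where $\epsilon=|V_{us}/V_{ud}|^2=0.0535$. The CP-conjugate amplitude $\bar A$
follows from $\gamma\to-\gamma$. The ratio $z=P/T$ is the parameter
$de^{i\theta}$ of Ref.~\cite{Fleischer}.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$k$ & Channel & $q$ & $(T,P)$ & $\mathcal B\times10^6$ &
$C_k=\mathcal A_{CP}^{dir}$\\
\hline\hline
1 & $B_d\to\pi^+\pi^-$ & $d$ & $N_{dd}+W_{dd}$ & $5.12\pm0.19$ & $-0.320\pm0.038$\\
2 & $B_s\to K^+K^-$ & $s$ & $N_{ss}+W_{ss}$ & $26.6\pm2.2$ & $0.172\pm0.031$\\
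3 & $B_d\to K^+\pi^-$ & $s$ & $N_{sd}$ & $19.6\pm0.5$ & $0.0831\pm0.0034$\\
4 & $B_s\to K^-\pi^+$ & $d$ & $N_{ds}$ & $5.8\pm0.7$ & $-0.225\pm0.012$\\
5 & $B_s\to\pi^+\pi^-$ & $s$ & $W_{sd}$ & $0.70\pm0.10$ & --\\
6 & $B_d\to K^+K^-$ & $d$ & $W_{ds}$ & $0.078\pm0.015$ & --\\
\hline
\end{tabular}
\caption{\label{channels}The six channels, their quark-line decomposition and
the measurements compiled in Ref.~\cite{FJV22}.}
\end{table}

\paragraph{Observables.}
Set $\kappa_d=-1$ and $\kappa_s=\epsilon$, and define for each channel
\begin{equation}
t=T\sin\gamma,\qquad x=P+\kappa_qT\cos\gamma,\qquad u=(t,x),\qquad
w=\frac xt=\frac z{\sin\gamma}+\kappa_q\cot\gamma .
\label{def}
\end{equation}
Then $A=-x+it$ for $q=d$ and $A=x/\sqrt\epsilon+i\sqrt\epsilon\,t$ for $q=s$,
while $\bar A$ follows from $t\to-t$. The observables therefore depend on $u$
alone. The rate $G=(|A|^2+|\bar A|^2)/2$ and the direct asymmetry are
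\begin{equation}
G=\frac{|t|^2(|w|^2+\kappa_q^2)}{|\kappa_q|},\qquad
C=\frac{2\kappa_q\im w}{|w|^2+\kappa_q^2},\qquad
|C|\,G=2|t|^2|\im w| .
\label{obs}
\end{equation}

Channels 1, 2, 5 and 6 have CP-eigenstate final states. With
$\phi=-\arg(\bar A/A)$ and $\rho=\sqrt{1-C^2}$, their mixing-induced asymmetry
is $\mathcal A_{CP}^{mix}=\rho\sin(\phi_{d,s}+\phi)$, and the mixing phases
$\phi_{d,s}$ are taken as inputs. Solving $\bar A/A=(w-i\kappa_q)/(w+i\kappa_q)$
gives
\begin{equation}
w=\kappa_q\,\frac{\rho\sin\phi+iC}{1-\rho\cos\phi}.
\label{w}
\end{equation}
For these channels $w$ and $|t|$ are thus measured, independently of $\gamma$.
The usual ambiguity in the sign of $\cos(\phi_{d,s}+\phi)$ is resolved by the
width difference for $B_s$ decays, and by comparison with the $B_s$ partner for
$B_d$ decays. In channels 3 and 4 only $G$ and $C$ are measurable.

\paragraph{Quark lines.}
The breaking is organized by quark lines, as in Ref.~\cite{GHLR}. Each matrix
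element has four open $d$ or $s$ flavour indices: one on the weak operator and
one on each meson. Strong and electromagnetic interactions conserve flavour and
distinguish $d$ from $s$ only by mass. The indices are therefore joined in
pairs by two open lines, and closed loops contribute in the same way to all
channels.

Call the line attached to the weak operator the \emph{weak line}, with flavour
$q$. Call the other the \emph{second line}, with flavour $j$. There are two
pairings:
\begin{itemize}
\item $N_{qj}$: the weak line enters the positive meson, and the second line is
the spectator;
\item $W_{qj}$: the weak line ends on the $B$ meson, and the second line joins
the two final mesons.
\end{itemize}
This gives the fourth column of Tab.~\ref{channels}. Hence
\begin{equation}
u_{dd}=u_1,\qquad u_{ss}=u_2,\qquad u_{sd}=u_3+u_5,\qquad u_{ds}=u_4+u_6
\label{square}
\end{equation}
correspond to four values of a single function $N+W$ of the masses
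$(m_q,m_j)$. Their components are denoted $t_{qj}$, $w_{qj}$, $z_{qj}$.

Let $\eta$ be the small parameter of the analysis. It is assumed that $N$ and
$W$ can be expanded in the two masses, each power of $m_s-m_d$ costing a
relative factor $O(\eta)$. It is also assumed that $|t_5/t_2|$ is of order
$\eta$ and $w_5$ of order one. Both the breaking and the measured annihilation
rates suggest $\eta\approx0.2$. No first-order term is assumed to vanish or to
factorize.

For a smooth function $f$ of the two masses,
$f_{dd}+f_{ss}-f_{sd}-f_{ds}=O(\eta^2)$. Take $f=z$ and $f=\ln|T|$. The terms
$\kappa_q\cot\gamma$ cancel in this combination, so
\begin{equation}
w_1+w_2=w_{sd}+w_{ds}+O(\eta^2),\qquad
|t_1t_2|=|t_{sd}t_{ds}|\,[1+O(\eta^2)] .
\label{sum}
\end{equation}
These are forms of a known U-spin amplitude sum rule (see Ref.~\cite{GGS} for
the general theory). What is new here is their use to measure the breaking.

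Define the breaking on the weak line and on the second line by
\[
\Delta=z_{sd}-z_{dd},\qquad
\Sigma=w_2-w_{sd}=\frac{z_{ss}-z_{sd}}{\sin\gamma}.
\]
Eq.~(\ref{def}) gives the exact identity
\begin{equation}
w_2-w_1-\Sigma=(1+\epsilon)\cot\gamma+\frac{\Delta}{\sin\gamma}.
\label{master}
\end{equation}
The two-channel method cannot separate $\Sigma$ from $\Delta$.

\paragraph{The method.}
The four measured quantities $G_3$, $C_3$, $G_4$, $C_4$ are fitted, through
Eq.~(\ref{obs}), with
\begin{equation}
\begin{aligned}
u_3&=|t_2|\,e^{-\nu}\,(1,\;w_2-\Sigma)-e^{i\psi}|t_5|\,(1,\;w_5),\\
u_4&=|t_1|\,e^{\nu}\,(1,\;w_1+\Sigma)-e^{i\psi}|t_6|\,(1,\;w_6).
\end{aligned}
\label{system}
\end{equation}
The four real unknowns are $\re\Sigma$, $\im\Sigma$, $\nu$ and $\psi$, and
$\gamma$ does not appear. From the fitted $\Sigma$ one forms
\begin{equation}
g=\re(w_2-w_1-\Sigma),\qquad \cot\hat\gamma=\frac g{1+\epsilon}.
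\label{estimator}
\end{equation}

To state the accuracy, write $n\cdot v=\re(\bar nv)$ and define
\begin{gather*}
y=e^{i\psi}|t_5/t_2|,\qquad a=y\,(w_5-w_2),\qquad b=y\,(w_5-\bar w_2),\\
n_k=\frac i{\im w_k}-\frac{2w_k}{|w_k|^2+\kappa_q^2}\quad(k=1,2),\qquad
D=\im(\bar n_2n_1).
\end{gather*}
Here $n_k$ is the gradient of $\ln|C|$ in the $w$ plane. The data give
$\im w_1\approx0.32$ and $D\approx7$.

\paragraph{Result 1.}
\emph{Let $\sin\gamma$, $\im w_1$, $D$ and $\re b/\eta$ be bounded away from
zero. For small $\eta$ the fit has two solutions with $\Sigma,\nu=O(\eta)$,
distinguished by the sign of $\re b$. The one with the true sign satisfies,
with $\gamma$ defined modulo $180^\circ$,}
\begin{equation}
\sin(\gamma-\hat\gamma)=\frac{\sin\hat\gamma}{1+\epsilon}\,\re\Delta+O(\eta^2).
\label{result}
\end{equation}
\emph{If only $|b|/\eta$ is bounded away from zero, the same holds for the best
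fit with remainder $O(\eta^{3/2})$.}

\medskip\noindent\emph{Proof.}
First, the true amplitudes have the form (\ref{system}) up to $O(\eta^2)$.
Choose the unobservable phases so that $t_{sd}$ and $t_{ds}$ are positive. The
first line of Eq.~(\ref{system}) is then $u_3=u_{sd}-u_5$, and defines $\nu$
and $\psi$. In $u_4=u_{ds}-u_6$, Eq.~(\ref{sum}) fixes $u_{ds}$ up to
$O(\eta^2)$. The phases of $t_6/t_{ds}$ and $t_5/t_{sd}$ differ by $O(\eta)$,
and this difference multiplies a term that is itself $O(\eta)$.

Next, expand Eq.~(\ref{system}) for any $\Sigma,\nu=O(\eta)$. The first line
gives, up to $O(\eta^2)$,
\[
w_3=w_2-\Sigma-a,\qquad
|t_3/t_2|^2\im w_3=(1-2\nu)\im w_2-\im\Sigma-\im b .
\]
The second line gives the same relations with $(2,3,5)\to(1,4,6)$ and
$(\Sigma,\nu)\to(-\Sigma,-\nu)$. Up to $O(\eta)$, both $w_2-w_1$ and $w_5-w_6$
equal the real number $(1+\epsilon)\cot\gamma$. Also
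$|t_6/t_1|=|t_5/t_2|[1+O(\eta)]$. Hence $a$ and $b$ are the same in the two
lines up to $O(\eta^2)$. To that accuracy, Eq.~(\ref{obs}) gives
\begin{align}
\ln\frac{C_2}{C_3}&=n_2\cdot(a+\Sigma), &
\ln\frac{C_1}{C_4}&=n_1\cdot(a-\Sigma),\label{lin1}\\
\ln\frac{C_2G_2}{C_3G_3}&=\frac{\im b+\im\Sigma}{\im w_1}+2\nu, &
\ln\frac{C_1G_1}{C_4G_4}&=\frac{\im b-\im\Sigma}{\im w_1}-2\nu.\label{lin2}
\end{align}

The breaking cancels in the sum of Eqs.~(\ref{lin2}):
\begin{equation}
\im b=\tfrac12\,\im w_1\,\ln R,\qquad
R=\frac{C_1G_1\,C_2G_2}{C_3G_3\,C_4G_4}.
\label{R}
\end{equation}
The quantities $|b|$ and $a/b$ are independent of $\psi$ and are measured.
Therefore $\re b=\pm[|b|^2-(\im b)^2]^{1/2}$, and $a$ is known for each sign.
Since $D\neq0$, Eqs.~(\ref{lin1}) then determine $\Sigma$. With
$c_2=\im n_1/D$ and $c_1=\im n_2/D$ one has $c_2n_2-c_1n_1=1$, and so
\begin{equation}
\re\Sigma=c_2\ln\frac{C_2}{C_3}+c_1\ln\frac{C_1}{C_4}
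-(c_2n_2+c_1n_1)\cdot a .
\label{Sigma}
\end{equation}
The difference of Eqs.~(\ref{lin2}) gives $\nu$.

In the variables $(\Sigma/\eta,\nu/\eta,\psi)$, the full equations divided by
$\eta$ are a smooth $O(\eta)$ perturbation of
Eqs.~(\ref{lin1}) and (\ref{lin2}). The Jacobian of the latter is proportional
to $D\,\re b/\eta$. By the implicit function theorem there is one exact
solution for each sign.

Finally, compare the fitted and the true parameters. Both obey
Eqs.~(\ref{lin1}) and (\ref{lin2}) up to $O(\eta^2)$. Their values of $\im b$
thus agree to $O(\eta^2)$, and those of $(\re b)^2$ to $O(\eta^3)$. For equal
signs, the values of $\re b$ agree to $O(\eta^2)$ when $|\re b|$ is of order
$\eta$, and to $O(\eta^{3/2})$ in any case. The same then holds for $a$ and
$\Sigma$. Taking the real part of Eq.~(\ref{master}) and using
$\cot\hat\gamma-\cot\gamma=\sin(\gamma-\hat\gamma)/(\sin\gamma\sin\hat\gamma)$
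gives Eq.~(\ref{result}). \hfill$\square$

\medskip
No form factor or decay constant is needed, and the ratio of $B_s$ to $B_d$
production rates cancels in $R$. In an analysis of data Eq.~(\ref{system})
should be fitted directly, since its linearization introduces avoidable
second-order errors.

\section{Sensitivity to $\gamma$}

The remaining term $\re\Delta$ cannot be removed by adding channels. This
follows from the reparametrization invariance of decay amplitudes \cite{BS}.

\paragraph{Result 2.}
\emph{Consider any set of charmless $b\to d$ and $b\to s$ decays, and any
determination of $\gamma$ whose only hadronic input is approximate U-spin
symmetry. Suppose that weak-line breaking of $P/T$ up to a size $\delta$ is
allowed. Even with perfect data, the worst-case error is at least}
\begin{equation}
\arcsin\frac{\delta\,|\sin\gamma|}{1+\epsilon}.
\label{bound}
\end{equation}

\noindent\emph{Proof.}
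Start from exactly symmetric amplitudes and an angle $\gamma$. For another
angle $\gamma'$ set, in every channel,
\[
T'=T\,\frac{\sin\gamma}{\sin\gamma'},\qquad
P'=P+\kappa_q\,(\cot\gamma-\cot\gamma')\,T\sin\gamma .
\]
By Eq.~(\ref{def}), $t$ and $x$ are unchanged, and so is every $A$ and
$\bar A$. The transformation depends only on $q$, so the primed amplitudes
break U-spin only on the weak line. For each pair of U-spin partners the
breaking is
\[
z'_s-z'_d=(1+\epsilon)(\cot\gamma-\cot\gamma')\sin\gamma'
=(1+\epsilon)\,\frac{\sin(\gamma'-\gamma)}{\sin\gamma}.
\]
Setting this equal to $+\delta$ and to $-\delta$ gives two allowed
configurations with identical data. Their angles differ by twice the quantity
(\ref{bound}). Any estimate misses one of them by at least half that
difference. \hfill$\square$

\medskip
Eq.~(\ref{result}) attains this bound at first order. Conversely, each solution
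of Eq.~(\ref{system}) reproduces the data for every $\gamma$, with $\Delta$
given by Eq.~(\ref{master}). Thus, if $|\re\Delta|\le\delta$ and the other
first-order terms are free, the values of $\gamma$ allowed by the six channels
form two intervals of half-width (\ref{bound}), up to $O(\eta^2)$. The isospin
analysis \cite{GL} evades Result 2 because it uses the absence of a
$\Delta I=3/2$ QCD penguin, which is not a U-spin statement.

\paragraph{Theoretical error.}
The inputs of Ref.~\cite{FJV22} are those of Tab.~\ref{channels},
$\mathcal A_{CP}^{mix}=0.672\pm0.034$ for channel 1, and $\phi_d=44.4^\circ$.
They give $w_1=-0.941+0.318i$. At $\gamma=65^\circ$ this corresponds to
$|z|=0.52$ and $\theta=146^\circ$.

The two-channel analysis imposes $|z_{ss}|=|z_{dd}|$. At fixed data and at the
symmetric point, Eq.~(\ref{def}) gives
\[
\frac{\partial}{\partial\gamma}\ln\frac{z_{ss}}{z_{dd}}
=\frac{1+\epsilon}{z\sin\gamma}.
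\]
A relative breaking on either line is therefore multiplied by
$|z|\sin\gamma/[(1+\epsilon)|\cos\theta|]$. In Eq.~(\ref{result}) the
corresponding factor is $|z|\sin\gamma/(1+\epsilon)$, and it multiplies the
weak line only. The comparison is shown in Tab.~\ref{bias}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Method & Weak line & Second line & Annihilation & 10\% per line\\
 & (per 1\%) & (per 1\%) & & \\
\hline\hline
$\pi\pi$ and $KK$ \cite{Fleischer,FJV22} & $0.31^\circ$ & $0.31^\circ$ & 0 & $6.2^\circ$\\
$\pi\pi$ and $K\pi$ \cite{GR} & $0.31^\circ$ & 0 & $6^\circ$ & $9^\circ$\\
Eq.~(\ref{estimator}), true branch & $0.26^\circ$ & 0 & 0 & $2.6^\circ$\\
\hline
Lower bound (\ref{bound}) & $0.26^\circ$ & & & $2.6^\circ$\\
\hline
\end{tabular}
\caption{\label{bias}Largest first-order bias on $\gamma$. The second row
follows from Eqs.~(\ref{triangle}) and (\ref{interval}). The equal sharing in
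the last column is an illustration, since the actual sharing is unknown.}
\end{table}

\paragraph{Statistical error.}
Let $a_5,b_5$ and $a_6,b_6$ be the values of $a,b$ computed from the two lines
of Eq.~(\ref{system}). Varying Eqs.~(\ref{estimator}), (\ref{R}) and
(\ref{Sigma}) gives, at leading order,
\begin{multline}
\delta g=\re(\delta w_2-\delta w_1)
-c_2\,\delta\ln\frac{C_2}{C_3}-c_1\,\delta\ln\frac{C_1}{C_4}\\
+c_2n_2\cdot\delta a_5+c_1n_1\cdot\delta a_6
+\mu\left[\delta\ln R-\frac{\im(\delta b_5+\delta b_6)}{\im w_1}\right].
\label{prop}
\end{multline}
The variations of $a$ and $b$ are taken at fixed $\psi$, and
$\mu=\im w_1\,(c_2n_2+c_1n_1)\cdot(ia)/(2\re b)$.

As a benchmark take $w_1=-0.94+0.32i$, $w_2=-0.45+0.32i$, $y=0.14$ and
$yw_5=0.09+0.05i$. The last two have the sizes indicated by the rates of
channels 5 and 6. Then
\begin{gather*}
n_1=0.95+2.80i,\quad n_2=2.92+1.05i,\quad c_1=0.145,\quad c_2=0.389,\\
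a=0.153+0.005i,\quad b=0.153+0.095i,\quad \mu=0.123,\quad
\delta\hat\gamma=-45^\circ\,\delta g .
\end{gather*}

The resulting errors are listed in Tab.~\ref{stat}. The precision 0.004 is that
projected for LHCb Upgrade II \cite{U2}; the other inputs are assumptions.
Scaling by branching fractions would give 0.025 and 0.03 for the asymmetries of
channels 5 and 6, and these figures have been enlarged to allow for background.
The dominant entry follows from Eq.~(\ref{w}), by which an error of 0.04
corresponds to $0.04/(2\epsilon)=0.37$ on each component of $1/w_5$. The total
is about $1^\circ$. It is only indicative, as it depends on the benchmark.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|c|}
\hline
Input & Assumed precision & $\sigma(\gamma)$\\
\hline\hline
Channel 1 asymmetries; $\phi_d$ & 0.004; $0.3^\circ$ & $0.3^\circ$\\
Channel 2 asymmetries; $\phi_s$ & 0.004; $0.2^\circ$ & $0.2^\circ$\\
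$C_3$ and $C_4$ & 1.5\% & $0.2^\circ$\\
$G_1G_2/(G_3G_4)$ & 2\% & $0.1^\circ$\\
Channel 5 asymmetries; rate & 0.04; 4\% & $0.8^\circ$\\
Channel 6 asymmetries; rate & 0.1; 4\% & $0.2^\circ$\\
\hline
\end{tabular}
\caption{\label{stat}Statistical errors on $\gamma$ at the benchmark, from
Eq.~(\ref{prop}).}
\end{table}

Eq.~(\ref{prop}) also indicates the size of the second-order terms. A mismatch
$\chi$ between the annihilation phases of channels 5 and 6 gives
$|\delta g|=|\chi\im a|/2$. This is at most $0.9^\circ$ on $\gamma$ for
$|\chi|,|a|\le0.2$. Violations of 4\% in the two relations (\ref{sum}) give
less than $0.2^\circ$ and about $0.4^\circ$ at the benchmark.

The two solutions differ by $2\re b\,(a/b)$ in $a$. At the benchmark they lie
$8^\circ$ apart, and their values of $\Sigma$ differ by 0.18, which is 32\% of
$|z|/\sin\gamma$. At most one of them is then compatible with second-line
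breaking below 15\%. In general a loose bound on $\Sigma$ or on $\im\Delta$ can
select the branch. If it does not, both intervals must be kept.

\paragraph{Existing data.}
The asymmetries of channels 5 and 6 have not been measured, so
Eq.~(\ref{system}) cannot yet be solved. A bound is available under a stronger
hypothesis on the weak line, namely $(T,P)_{sd}=F\,(T,P)_{dd}$ with
$F=f_K/f_\pi=1.193$. Bounding annihilation by a measured rate is a known idea
\cite{Charles,BFRS}. With $B_s\to\pi^+\pi^-$ it requires no assumption on the
second line, at any order.

By Eq.~(\ref{obs}), $\sqrt G$ is a norm on $u$. The triangle inequality for
$u_{sd}=u_3+u_5$ reads
\begin{equation}
\bigl(\sqrt{G_3}-\sqrt{G_5}\bigr)^2\le
F^2G_1\,\frac{|w_1+g|^2+\epsilon^2}{\epsilon\,(1+|w_1|^2)}
\le\bigl(\sqrt{G_3}+\sqrt{G_5}\bigr)^2 ,
\label{triangle}
\end{equation}
where now $g=(1+\epsilon)\cot\gamma$. After correction for phase space and for
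the $B_s$ width difference,
\[
G_1:G_2:G_3:G_4:G_5:G_6=5.12:29.2:19.76:5.92:0.757:0.079 .
\]
Hence $0.1835\le|w_1+g|^2\le0.409$. On the branch $\re(w_1+g)<0$, which is the
one retained in Ref.~\cite{FJV22}, this gives $0.386\le g\le0.654$, or
\begin{equation}
58.2^\circ\le\gamma\le69.9^\circ .
\label{interval}
\end{equation}
Each end point has an experimental error of $2^\circ$ to $3^\circ$, and moves
by about $0.3^\circ$ for each 1\% departure of $|P_{sd}/P_{dd}|$ from $F$.

Two features of the data deserve monitoring. First, annihilation and
second-line breaking cancel at first order in $C_2G_2C_3G_3/(C_1G_1C_4G_4)$,
which equals $F^4=2.0$ under the hypothesis above. The measured value is 3.8
with a 27\% error, about two standard deviations higher. Second, Eq.~(\ref{R})
gives $\im b=0.21\pm0.06$, while the Cauchy--Schwarz inequality gives
$|b|\le(1+|w_1|^2)\sqrt{G_6/G_1}=0.25$ at leading order. If the central value
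persists, $\re b$ is small. The two solutions then approach each other, the
weaker remainder of Result 1 applies, and the errors exceed those of
Tab.~\ref{stat}. Both features are driven by the large measured value of $C_2$.

\section{Conclusions}

The six $B_{d,s}\to h^+h^-$ channels determine $\gamma$ with no first-order
error from the spectator quark or from annihilation, up to a two-fold
ambiguity. The earlier two-channel methods each retain one of these errors.
The only first-order term left is the real part of the weak-line breaking of
$P/T$, and it enters with the smallest coefficient possible in any U-spin
analysis.

For 10\% breaking on each line, the first-order bias is reduced from
$6.2^\circ$ to $2.6^\circ$. Second-order effects and the statistical error at
LHCb Upgrade II are each estimated at about $1^\circ$ for the benchmark
considered. The gain is larger if the breaking lies mainly on the second line,
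and small if it lies mainly on the weak line.

The improvement concerns the theoretical error of the method. With existing
data, the interval (\ref{interval}) is only comparable in precision to the
published U-spin results, and it is weaker than the tree-level determinations.
Realizing the gain requires time-dependent measurements of $B_s\to\pi^+\pi^-$
and $B_d\to K^+K^-$.

\end{document}
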